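\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{col}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\epsilon}

\title{Irrational Minimal Points in Every Cocompact Commensurability Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dilatation function has a unique minimal point on each fibered face of a hyperbolic $3$-manifold. Answering a question of McMullen, Sun found faces on which this point is irrational, and he asked whether such faces occur in every commensurability class. We prove this for closed manifolds in a strong form: every closed hyperbolic $3$-manifold has finite covers with fibered faces whose minimal points have arbitrarily many $\Q$-linearly independent coordinates. The main tool is a splicing theorem, which computes the dilatation function of a manifold assembled from pieces of different pseudo-Anosov flows.
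\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $N$ be a closed oriented hyperbolic $3$-manifold. By Thurston \cite{Th}, the fibrations of $N$ over the circle correspond to the integral classes in finitely many open cones $C\subset H^1(N;\R)$. Each of these fibered cones is the cone over an open face $F$ of the Thurston norm ball. Fried \cite{Fr2} extended the dilatation of the monodromy to a continuous function $\lambda$ on $C$, and a convexity theorem of Matsumoto \cite{Ma} implies that $\lambda$ has a unique minimal point $m_F$ on $F$. At the rational point of $F$ given by a fiber $S$ with monodromy $\phi$, the value of this function is $\lambda(\phi)^{|\chi(S)|}$. McMullen \cite{McM} asked whether $m_F$ is always rational, that is, whether the least normalized dilatation on a face belongs to an actual fibration.

Sun \cite{Su} showed that the answer is no. He introduced the $\Q$-vector space $A_C\subset\R$ spanned by the coordinates of $m_F$ in an integral basis. He proved that it does not change when $C$ is lifted to a finite cover and that its irrational elements are transcendental. He then obtained irrational examples by drilling, by branched covering and from Penner's construction. His explicit examples have $\dim_\Q A_C\leq 2$.

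These constructions give no control over the commensurability class. On the other hand, every closed hyperbolic $3$-manifold has fibered covers \cite{Ag2}, and the number of fibered faces of these covers is unbounded (see \cite{LR}, \cite{Ag1}). For a commensurability class $\mathcal C$, let $A_{\mathcal C}$ be the sum of the spaces $A_C$ over all fibered cones of all manifolds in $\mathcal C$. The following is asked in \cite[Section 9, Question 5]{Su}.

\smallskip
\noindent{\bf Question.} Is $A_{\mathcal C}$ always larger than $\Q$? Is it always infinite dimensional?
\smallskip

A new value of the invariant can only come from a face which is not the lift of an old one. The virtual fibering theorem produces such faces, but it says nothing about their dilatation functions.

\subsection{Main Results}
We answer both parts of the question for closed manifolds. In fact the dimension is already unbounded on single faces.

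\begin{thm}\label{main}
Let $M$ be a closed oriented hyperbolic $3$-manifold and let $r$ be a positive integer. Then some finite cover of $M$ has a fibered cone $C$ with $\dim_\Q A_C>r$.
\end{thm}

Two fibrations are called fibered cone commensurable if they lift into the same fibered cone of a common finite cover. They then have the same invariant, and $\dim_\Q A_C\leq b_1(N)$ always holds. So we get the following corollary.

\begin{col}
For the commensurability class $\mathcal C$ of any closed hyperbolic $3$-manifold $M$, the space $A_{\mathcal C}$ is infinite dimensional. For every $r$, some virtual fibration of $M$ is not fibered cone commensurable with any fibration of a manifold with $b_1\leq r$.
\end{col}

The proof has three parts.

\smallskip
{\bf Splicing.} A \emph{block} is a fibered cover of $M$ together with a quasi-Fuchsian surface on the boundary of its fibered cone. We cut different blocks along these surfaces and glue the resulting \emph{tiles} to form new covers of $M$. The flows of the blocks need not match along the cuts, and their singularities may be different. Nevertheless the new dilatation function is determined locally. The precise statement is Theorem \ref{splice}.

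\begin{thm}[Splicing Theorem]
Given finitely many blocks, one can attach a finite labeled directed graph to each tile so that the following holds. Every admissible splicing of the tiles has a fibered cone on which $\log\lambda(x)\leq1$ if and only if the weighted adjacency matrix of the spliced graph has spectral radius at most $1$ at $x$.
\end{thm}

From this we deduce an Averaging Theorem (Theorem \ref{average}). It locates the minimal point of a manifold which contains long runs of identical tiles.

\smallskip
{\bf Competition.} In Section \ref{constructions} we find two blocks which can be spliced but whose minimal points disagree on the cut. Mixing them moves the minimal point continuously with the proportions. One consequence is the following.

\begin{thm}\label{interval}
Let $M$ be as above. As $F$ runs over the fibered faces of the finite covers $N$ of $M$, the closure of the set of numbers $\log\lambda(m_F)/\mathrm{vol}(N)$ contains an interval.
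\end{thm}

{\bf Unit Equations.} We also build a block with $2k$ cuts, on which the minimal point has $k^2$ coordinates that vary in an affinely independent way. By the Splicing Theorem these coordinates are semialgebraic functions of only $O(k)$ boundary data, so their exponentials lie on a fixed hypersurface. In Section \ref{final} we put many copies of this block in one cover. A theorem of Evertse, Schlickewei and Schmidt then prevents the coordinates from lying in a group of small rank.

\smallskip
The study of transverse surfaces through their shadows goes back to Cooper, Long and Reid \cite{CLR}, and Proposition \ref{finite}(1) is a version of their finiteness theorem. Landry, Minsky and Taylor studied the entropy of a single flow cut along a transverse surface \cite{LMT1}, and we rely on their transverse surface theorem \cite{LMT2}. Gluing hyperbolic pieces of flows along transverse tori is the subject of \cite{BBY}. The twisted transverse measures that we use come from \cite{Oe} and \cite{McM}. We do not treat cusped manifolds.

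\section{Earlier Work on Fibered Cones and Finite Covers}

All manifolds are oriented, and cohomology has real coefficients unless we say otherwise. We write $[\Sigma]$ for the class in $H^1$ dual to a surface $\Sigma$.

\subsection{The Dilatation Function}
For a fibered cone $C$ of a closed hyperbolic $3$-manifold $N$, put $\cK=\{x\in C\mid \log\lambda(x)\leq 1\}$.

\begin{thm}[\cite{Th}, \cite{Fr1}, \cite{Fr2}, \cite{Ma}, \cite{McM}]\label{cone}
\ \begin{enumerate}
\item There is $e\in H_1(N;\Z)$ with $\langle x,e\rangle\leq\|x\|$ for all $x$, and equality holds exactly on $\bar C$. It is dual to minus the Euler class of the kernel of any nonsingular closed $1$-form with class in $C$.
\item There is a pseudo-Anosov suspension flow $\varphi$ such that $C$ is the set of classes which are positive on all its closed orbits.
\item The set $\cK$ is closed and convex. Its boundary $\{\log\lambda=1\}$ is a connected analytic hypersurface which contains no segment.
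\end{enumerate}
\end{thm}

It follows that $\cK+y$ lies in the interior of $\cK$ for $0\neq y\in\bar C$. We call $\langle x,e\rangle$ the \emph{cost} of $x$. Since $\log\lambda$ is homogeneous of degree $-1$, the cost has the unique minimizer $x_C=(\log\lambda(m_F))\,m_F$ on $\cK$, with value $\log\lambda(m_F)$. Thus $\dim_\Q A_C$ is the rank of the group $x_C(H_1(N;\Z))\subset\R$.

A \emph{labeled graph} is a finite directed graph with a map to $N$. A real $1$-cocycle $x$ gives each edge $\xi$, from $\xi^-$ to $\xi^+$, the weight $e^{-x(\xi)}$. The spectral radius $\rho(x)$ of the weighted adjacency matrix depends only on the class of $x$. A positive function $h$ on the vertices is a \emph{supersolution} if
\begin{equation}\label{super}
\sum_{\xi^-=\sigma}e^{-x(\xi)}h(\xi^+)\leq h(\sigma)\qquad\text{for all vertices }\sigma,
\end{equation}
and a \emph{solution} if equality holds. We put $p(\xi)=e^{-x(\xi)}h(\xi^+)/h(\xi^-)$.

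We use the following standard facts for strongly connected graphs (see \cite{PP}). The function $\log\rho$ is convex and analytic, and a supersolution exists if and only if $\rho(x)\leq1$. If $\rho(x)=1$, the numbers $p(\xi)$ given by a solution are the transition probabilities of a Markov chain. Its stationary edge frequencies form a positive $1$-cycle, whose class is normal to $\{\rho=1\}$ at $x$. This hypersurface has definite second fundamental form if the cycles of the graph span $H_1(N;\R)$.

\subsection{The Tree of Stable Leaves}
Let $G=\pi_1(N)$, and let $T$ be the leaf space of the stable foliation of $\varphi$ in the universal cover. It is also the space of stable leaves in the universal cover $\tilde S$ of a fiber. Segments of $T$ are always nondegenerate. An \emph{arc} is the projection to $T$ of a compact unstable segment in $\tilde S$ without singular points. The following facts are standard; see \cite[Expos\'es 9 and 10]{FLP} and \cite{McM}.

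\begin{prop}\label{tree}
\ \begin{enumerate}
\item For $x\in\partial\cK$ there is an $\R$-tree metric $d_x$ on $T$ which each $\gamma\in G$ multiplies by $e^{-x(\gamma)}$. The segments of $T$ do not depend on $x$.
\item A point with nontrivial stabilizer is called \emph{periodic}. It is the leaf of a closed orbit, which generates the stabilizer. It has finitely many germs of segments, each represented by the projection of an unstable prong. Branch points are periodic. No nontrivial element fixes two points.
\item Every segment contains a translate of every arc.
\item Let $\cO$ be a finite union of $G$-orbits of periodic points which contains the branch points. There is an invariant family of \emph{Markov segments}, with finitely many orbits and with ends in $\cO$, and an equivariant subdivision of each of them into Markov segments, its \emph{children}. Markov segments are arcs, and lengths tend to zero under repeated subdivision. Every compact segment with ends in $\cO$ is a finite concatenation of Markov segments. The labeled graph of the subdivision is strongly connected, and $\cK=\{\rho\leq 1\}$.
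\end{enumerate}
\end{prop}

In (4) one projects the rectangles, and their iterates, of a Markov partition whose stable boundary consists of initial segments of the prongs at $\cO$. To concatenate a given segment, cut it at points of $\cO$ into projections of unstable segments, and iterate the monodromy until their ends lie in the stable boundary.

A \emph{pole} is a nontrivial element of $G$, up to having a common positive power. It is a pole of a subgroup if it has a representative there, and it is \emph{$x$-positive} if $x$ is positive on its representatives. The \emph{position} of a pole is its fixed point in $T$ if it has one, and otherwise the attracting end of its invariant line. By (2), the stabilizer of an end is metabelian, hence cyclic. So incommensurable poles have distinct positions. For $x\in\partial\cK$, the position of an $x$-positive pole is its fixed point in the completion of $(T,d_x)$. We often identify poles with their positions. A periodic point is regarded as the pole given by its oriented closed orbit.

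\begin{lem}\label{fixed}
Let $x$ be in the interior of $\cK$. If $G$ acts on a complete metric space so that each $\gamma$ multiplies distances by $e^{-x(\gamma)}$, then $G$ has a global fixed point.
\end{lem}

\begin{proof}
Each closed orbit acts by a contraction, so each point of $\cO$ determines a point of the space. Give each Markov segment the distance between the points determined by its ends. By the triangle inequality these numbers satisfy the reverse of \eqref{super}. Since $\rho(x)<1$, they vanish. So all of $\cO$ determines one point, and $G$ fixes it.
\end{proof}

\subsection{Finite Covers and Unit Equations}
Under a finite cover $N'\to N$ the Thurston norm is multiplied by the degree \cite{Ga}. A fibered cone $C$ lifts into a fibered cone $C'$, the set $\cK$ pulls back into $\cK'$, and $x_C$ pulls back to $x_{C'}$ \cite[Section 3.1]{Su}.

\begin{thm}[\cite{Ag1}, \cite{Ag2}, \cite{HW}]\label{agol}
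Every quasiconvex subgroup of $\pi_1(N)$ is separable and is a retract of a finite index subgroup. Every nonzero class in $H^1(N;\Q)$ pulls back, in some finite cover, into the closure of a fibered cone.
\end{thm}

\begin{thm}[{\cite[Theorem A]{LMT2}}]\label{transverse}
Let $\Sigma$ be a norm minimizing surface with no null-homologous union of components and with $[\Sigma]\in\bar C$. Then $\Sigma$ is isotopic to a surface positively transverse to a dynamic blowup of $\varphi$.
\end{thm}

A dynamic blowup is semiconjugate to $\varphi$ by a map which is homotopic to the identity and is injective away from the preimage of the singular orbits.

\begin{thm}[{\cite[Theorem 1]{Gi}}, see also \cite{MS}]\label{gitik}
Let $H,K$ be quasiconvex subgroups of a hyperbolic group, and let $L=H\cap K$. There is a constant with the following property. If $H'<H$ and $K'<K$ are finite index subgroups which contain $L$, and all their elements outside $L$ are longer than this constant, then $\langle H',K'\rangle=H'*_LK'$, and this group is quasiconvex.
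\end{thm}

Evertse, Schlickewei and Schmidt \cite{ESS} proved that an equation $a_1u_1+\dots+a_mu_m=1$ with $a_i\in\mathbb C^*$ has boundedly many solutions without vanishing subsums in a subgroup of $(\mathbb C^*)^m$ of finite rank. The bound depends only on $m$ and the rank. We use this in the following form.

\begin{col}\label{ess}
Let $f$ be a nonzero real polynomial in $n$ variables. For each $r$ there is $\kappa$ such that, for every subgroup $\Lambda\subset\R$ of rank at most $r$, the set of $w\in\Lambda^n$ with $f(e^{w_1},\dots,e^{w_n})=0$ is covered by $\kappa$ affine hyperplanes.
\end{col}

\begin{proof}
Take a minimal vanishing subsum of the terms of $f$ and divide by one of its terms. By \cite{ESS}, the ratio of two distinct monomials in this subsum takes one of boundedly many values.
\end{proof}

We also need a standard area estimate.

\begin{lem}\label{area}
Fix a triangulation of $M$. There is $\kappa$ such that $|x(z)|\leq\kappa\|x\|$ for every finite cover $N$ of $M$, every $x\in H^1(N)$, and every simplicial $1$-cycle $z$ in $N$ with coefficients in $[-1,1]$.
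\end{lem}

\begin{proof}
The Whitney construction on a subdivision is local, so it gives a closed $2$-form dual to $z$ whose pointwise norm is bounded in terms of $M$. An integral class $x$ is represented by a straightened surface of area at most $2\pi\|x\|$. Integrate, and extend by homogeneity and continuity.
\end{proof}

\section{Properties of Blocks}

\subsection{Blocks and Their Cost Functions}
A closed surface $\Sigma$ whose components have genus at least two is \emph{adapted} to $C$ if $|\chi(\Sigma)|=\langle[\Sigma],e\rangle$. By Theorem \ref{cone}(1), each component is then adapted, is norm minimizing, and has a nonzero class in $\bar C$. Preimages in finite covers are adapted to the lifted cone.

By Theorem \ref{agol} we may assume that $M$ has a fibered cone $C_0$ and that $b_1(M)\geq2$. Let $\Sigma_0$ be a component of a norm minimizing surface for a nonzero integral class in $\partial C_0$, with null-homologous components discarded. It is adapted to $C_0$ and is not a fiber, so it is quasi-Fuchsian \cite{Bo}.

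A \emph{wire} is a connected finite cover $\Sigma$ of $\Sigma_0$. A \emph{copy} of $\Sigma$ in a finite cover of $M$ is a component of the preimage of $\Sigma_0$, together with an isomorphism of covers with $\Sigma$. No class in a fibered cone vanishes on a copy. Otherwise a rational class would do so, and the copy would be a virtual fiber.

\begin{defn}
A \emph{block} on the wire $\Sigma$ is a finite cover $N$ of $M$ with a fibered cone $C$ and a nonempty union $\Sigma_*=\Sigma_1\sqcup\dots\sqcup\Sigma_m$ of copies of $\Sigma$, which is adapted to $C$ and has connected complement. The $\Sigma_i$ are its \emph{cuts}. Its \emph{tile} $W$ is $N$ cut along $\Sigma_*$. The block is \emph{rigid} if $H^1(N)\to H^1(\Sigma_*)$ is onto.
\end{defn}

The coorientation divides $\partial W$ into incoming and outgoing components. Since $[\Sigma_*]$ vanishes on the cuts, it lies in $\partial C$. The image of $H^1(W)$ in $H^1(\partial W)$ is Lagrangian. For a rigid block it contains the diagonal, so it equals the diagonal, and every class on $W$ extends over $N$. Rigidity implies that the complement of $\Sigma_*$ is connected, because the classes of $N$ restrict to an isotropic subspace on any null-homologous surface.

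\begin{lem}\label{covers}
\ \begin{enumerate}
\item Given a block with one cut $\Sigma$ and a connected finite cover $\Sigma'\to\Sigma$, some finite cover of the block is a rigid block with one cut $\Sigma'$.
\item Given a block and $y\in H^1(N)$, some finite cover has a fibered cone to which the preimage of $\Sigma_*$ is adapted and whose closure contains the pullback of $y+t[\Sigma_*]$ for some $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a cover which retracts onto $\pi_1(\Sigma')$. The lift of $\Sigma'$ covers a component of the preimage of $\Sigma$. The induced map on $H^1$ is onto, so the degree is one.

(2) For large $t$, the classes $y+t[\Sigma_*]$ and $[\Sigma_*]$ lie in the closed cone over one top-dimensional face of the norm ball. Apply Theorem \ref{agol} to a rational interior class of that cone. The norm is linear on its pullback, so the whole pullback lies in the closed fibered cone.
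\end{proof}

For a rigid block, let $\cD$ be the image of $\cK$ in $H^1(\Sigma_*)$. For $s\in\cD$, let $x(s)$ be the class of least cost in $\cK$ which restricts to $s$, and let $g(s)$ be its cost. The minimizer $s_N=x_C|\Sigma_*$ of $g$ is the \emph{preferred class} of the block.

The hypersurface $\partial\cK$ is a graph in the direction $[\Sigma_*]$ over an open convex set, and the graphing function is analytic with positive definite Hessian. So $\cD$ is open and convex, $x(s)\in\partial\cK$, and $x(s)$ and $g(s)$ are analytic. The function $g$ is positive, with positive definite Hessian and compact sublevel sets. The normal to $\partial\cK$ at $x(s)$ has the form $e+z$ with $z\in H_1(\Sigma_*;\R)$. In Lemma \ref{covers}(1), $\cD$ pulls back into the new $\cD$, and the preferred class pulls back to the new preferred class.

\subsection{Cutting the Tree}
Fix a block, and make $\Sigma_*$ transverse to a blowup of $\varphi$ by Theorem \ref{transverse}. There is a continuous equivariant projection $\tilde N\to T$. Let $\cB$ be the tree dual to the lifts of $\Sigma_*$, directed by the coorientation. Orbits follow directed paths in $\cB$. The \emph{shadow} of a connected subset of $\tilde N$ is the closure of its projection, and it is a subtree of $T$. For a vertex $v$ or an edge $\ep$ of $\cB$, we write $T_v$, $T_\ep$ for the shadow of the corresponding region or plane, and $G_v$, $G_\ep$ for its stabilizer. If $v$ is an end of $\ep$, then $T_\ep\subset T_v$. Each compact segment is covered by finitely many $T_v$.

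\begin{lem}\label{shadow}
\ \begin{enumerate}
\item A segment which lies in the shadows of both sides of $\ep$ lies in $T_\ep$.
\item The shadows of two edges leaving the same vertex have no common segment.
\item Every segment in $T_v$ contains a segment in the shadow of an edge leaving $v$.
\item No segment lies in the shadows of all the edges of an infinite directed ray.
\end{enumerate}
\end{lem}

\begin{proof}
An interior point of a segment in a shadow belongs to the projection itself. A residual set of points in any segment consists of nonsingular leaves whose orbits are dense in forward time, and hence cross $\Sigma_*$ infinitely often. These leaves are connected, which gives (1). Two orbits in such a leaf stay at bounded distance in forward time, so they cannot go to infinity in disjoint half-trees of $\cB$. This gives (2). Each such leaf which meets the region $v$ leaves it through an outgoing plane, so (3) follows from Baire's theorem.

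For (4), since $[\Sigma_*]\in\partial C$, some closed orbit has zero intersection with $\Sigma_*$. By Proposition \ref{tree}(3), a lift $q$ of its leaf is interior to the segment. Consider the height on $\cB$ which increases by one along each edge. It is bounded along the lifted closed orbit, and every orbit over $q$ is eventually within a uniform distance of that orbit. The height does not decrease along orbits, so $q$ meets no plane of large height.
\end{proof}

By (1) and (2), the vertices and edges whose shadows contain a given segment form a subtree of $\cB$ in which at most one edge leaves each vertex. The same holds for a germ. A segment is \emph{live at $v$} if it lies in $T_v$ but not in the shadow of an edge leaving $v$. Then all directed paths in its subtree lead to $v$, so a segment is live at no more than one vertex. By (4), every segment contains a live one.

A \emph{gap of depth $n$} of a segment $\sigma\subset T_v$ is a segment $\sigma\cap T_\ep$, where $\ep$ is the $n$-th edge of a directed path starting at $v$. We remember $\ep$ as part of the gap, and we regard the gap as a segment in the shadow of the head of $\ep$. Gaps of gaps are gaps, and gaps of equal depth have disjoint interiors. If $\sigma$ is compact, (4) and K\"onig's lemma show that only finitely many gaps are longer than a given positive number.

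\begin{lem}\label{ends}
Let $\sigma\subset T_v$ be a segment.
\begin{enumerate}
\item Suppose that every neighborhood of $q$ in $\sigma$ is live at $v$. If $q$ is periodic, or if $q$ is interior to $\sigma$ and is an end of a gap of depth one, then $q$ is periodic and is a pole of $G_v$.
\item A pole of $G_v$ which is an end of a gap $\sigma\cap T_\ep$ of depth one is a pole of $G_\ep$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $q$ is periodic, a power $\gamma$ of its orbit maps a small neighborhood of $q$ in $\sigma$ into itself. The image is live at both $v$ and $\gamma v$, so $\gamma v=v$. If $q$ were not periodic, it would be interior to a shrinking sequence of Markov segments in $\sigma$. Eventually the gap meets each of them in a terminal subsegment. Such a Markov segment, together with the choice of that end, determines $v$, the edge of the gap, and $q$. Two of them lie in the same $G$-orbit, so $q$ is periodic after all.

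(2) A representative of the pole fixes the germ of the gap, so it fixes $\ep$ by Lemma \ref{shadow}(2).
\end{proof}

By induction on the depth, every end of a gap $\sigma\cap T_\ep$ which is interior to $\sigma$ is periodic and is a pole of $G_\ep$. If the ends of $\sigma$ are poles of $G_v$, then both ends of every gap are poles of $G_\ep$.

\begin{lem}\label{germs}
Let $\delta$ be a germ at a pole, let $\gamma$ be a representative of the pole which fixes $\delta$, and let $I$ be the invariant prong or line representing $\delta$.
\begin{enumerate}
\item If $\gamma$ fixes a vertex of $\cB$, no infinite directed ray has all its shadows containing $\delta$.
\item If the pole is a periodic point and $\gamma$ has an axis in $\cB$, then every shadow on the axis meets $I$ in a compact segment representing $\delta$. The directed path of edges whose shadows contain $\delta$, from any vertex whose shadow contains $\delta$, merges with the axis.
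\end{enumerate}
\end{lem}

\begin{proof}
The directed paths in the subtree of $\delta$ all lead to one vertex, or all converge to one end, and $\gamma$ fixes this vertex or end. If $\gamma$ fixes an edge of the subtree, the shadow of that edge contains all of $I$. So by Lemma \ref{shadow}(4), $\gamma$ cannot fix both a vertex and the end. This gives (1). In (2) the subtree contains the axis. If one shadow on the axis contained $I$, then so would all its translates by powers of $\gamma$, again contradicting Lemma \ref{shadow}(4).
\end{proof}

\begin{defn}
A gap is of \emph{type I} if it is a gap of an arc and lies in the interior of that arc. A gap of \emph{type II} is a segment $(I_1\cup I_2)\cap T_\ep$, where $I_1,I_2$ are two prongs at a branch point whose orbit has an axis in $\cB$, and $\ep$ is on this axis. Gaps of either type are \emph{standard}.
\end{defn}

\begin{prop}\label{finite}
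\ \begin{enumerate}
\item The number of $G_\ep$-orbits of standard gaps at an edge $\ep$ is at most a finite number $D_0$. The same $D_0$ works for every block which covers the given one, with the lifted flow, and whose cuts are homeomorphic lifts of the given cuts.
\item Gaps of standard gaps are standard.
\item The gaps of a segment joining two poles of $G_v$ fall into finitely many $G$-orbits, and those of large depth are standard.
\item Every segment in a shadow $T_u$ has a translate of every type I gap among its gaps.
\item The ends of a type II gap are joined by a finite chain of poles in which consecutive poles bound type I gaps at the same edge.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The number of type II orbits is bounded in terms of the singular orbits which cross the cut. For type I we bound a larger class, which depends only on the flow and the plane $\ep$. It consists of the segments $I\cap T_\ep$ interior to $I$, where $I$ is an arc in the shadow of the negative side of $\ep$.

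Suppose that there are infinitely many inequivalent pairs $(\ep_j,\sigma_j)$ of this kind. Using $G$, we may assume that the unstable segments over the $\sigma_j$ have flat lengths bounded above and below, and meet a fixed compact set of $\tilde S$. After passing to a subsequence they converge from one side. So there is one compact segment $I'$ which contains each $\sigma_j$ in its interior and agrees near $\sigma_j$ with the corresponding arc. Hence $\sigma_j=I'\cap T_{\ep_j}$. There is also one segment contained in all the $\sigma_j$. We may take it to be live at some vertex $w$, and then $w$ is on the positive side of every $\ep_j$. Cover $I'$ by finitely many shadows $T_u$. One of them contains a germ of $I'$ just outside $\sigma_j$, and by Lemma \ref{shadow}(1) this $u$ is on the negative side of $\ep_j$. So $\ep_j$ separates $w$ from one of finitely many vertices. This leaves only finitely many pairs, a contradiction.

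(2) This is clear for type I. A gap of a type II gap is of type II if it contains the branch point. Otherwise it is interior to the intersection of one prong with an earlier shadow on the axis, so it is of type I.

(3) First let $\sigma$ be compact. Cover it by finitely many relatively open subsegments, each contained in an arc or in two prongs at a branch point. Call these branch points and the ends of $\sigma$ exceptional. All but finitely many gaps are shorter than a Lebesgue number of the cover. Such a gap is of type I unless it contains an exceptional point. By Lemma \ref{germs}, all but finitely many of the gaps containing an exceptional point are of type II. So all but finitely many gaps are standard.

Now suppose that an end of $\sigma$ is the attracting end of $\gamma\in G_v$. By Lemma \ref{germs}(1), only finitely many gaps contain its germ. All other gaps near this end are carried by powers of $\gamma$ into a fixed compact part of $\sigma$, with the same depth, and the compact case applies.

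(4) Let $I\cap T_\ep$ be a type I gap of the arc $I\subset T_v$. After a translation, the given segment contains $I$. Then $u$ and $v$ lead to a common vertex $w$ along directed paths whose shadows contain $I$. The directed path from $v$ through $\ep$ must follow the path to $w$, and $\ep$ comes after $w$ because $T_\ep$ does not contain $I$. So $\ep$ is reached from $u$.

(5) Go around the branch point through adjacent prongs. A compact segment in the union of two adjacent prongs is the projection of a nearby nonsingular unstable segment. Applying this inside an earlier shadow on the axis, we see that the corresponding type II gap is also of type I.
\end{proof}

\subsection{The Graph of a Tile}
Fix a finite collection of blocks on one wire $\Sigma$. The ends of a standard gap form a pair of incommensurable poles of $\pi_1(\Sigma)$, which we take up to simultaneous conjugation. Any such pair can be placed on any cut of any block, where it spans a segment in the tree of that block. The \emph{states} of a block are the pairs obtained in this way from all standard gaps of the collection, together with the pairs of ends of all their gaps in that block. By Proposition \ref{finite} there are finitely many states, and there is $n_0$ such that all gaps of depth at least $n_0$ of a state are standard. Choose $\cO$ to contain all ends of states which lie in $T$.

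We now decompose segments in $T_v$ into \emph{parts}. Let $\sigma\subset T_v$ be a concatenation of Markov segments. Each of these is live at $v$ or lies in the shadow of an edge leaving $v$. From each live one, remove the gaps of depth one which contain its ends, and call the remainder, if it is nondegenerate, a \emph{trimmed segment}. Then $\sigma$ is a finite concatenation of trimmed segments and gaps of depth one, and no gap is divided. The same procedure, applied to children, decomposes each trimmed segment. A segment is live at only one vertex, so there are finitely many $G_v$-orbits of trimmed segments. Their gaps are of type I, and their ends are periodic poles of $G_v$ by Lemma \ref{ends}.

A state on an edge entering $v$ may also have the attracting end of some $\gamma\in G_v$ as an end. If the germ of this end lies in a gap of depth one, split off that gap. Otherwise choose an end $q$ of a gap on the invariant line, and split off the ray from $q$. This ray is the concatenation of $[q,\gamma q]$, which we decompose as above, with its own translate by $\gamma$. What remains of the state is compact with ends in $\cO$, and we decompose it as above.

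The \emph{graph of the tile} has as vertices the states on the incoming boundary, the states on the outgoing boundary, and the $G_v$-orbits of these trimmed segments and rays. There is an edge from each segment to each of its parts. It is labeled by the path in $W$ which records the position of the part relative to a chosen representative. The graph has two properties.
\begin{enumerate}
\item[(G1)] Every vertex leads to the outgoing boundary. The directed paths from an incoming state to the outgoing boundary correspond to its gaps of depth one.
\item[(G2)] If $x\in\partial\cK$, the $d_x$-lengths give a solution on the vertices whose ends are $x$-positive.
\end{enumerate}
The first follows from Lemma \ref{shadow}(3) and the shrinking of Markov segments, and the second is the additivity of length.

\section{Splicing and Averaging Theorems}

\subsection{Splicing Theorem}
We keep a finite collection of blocks on one wire. A \emph{splicing} is a closed connected manifold $Q$ obtained from finitely many copies of their tiles by gluing outgoing boundary components to incoming ones. It is a finite cover of $M$. The gluing surfaces are its \emph{cuts}, and $\Sigma_Q$ is their union. A cut is \emph{regular} if it joins two tiles of the same block along the two sides of the same $\Sigma_i$. Otherwise it is a \emph{junction}.

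\begin{defn}
A splicing is \emph{admissible} if:
\begin{enumerate}
\item[(a)] every directed path of tiles passes through at least $n_0$ tiles between any two junctions;
\item[(b)] the tiles can be given classes in the fibered cones of their blocks which agree on the cuts;
\item[(c)] the restriction of every class of $Q$ to every tile extends over its block.
\end{enumerate}
\end{defn}

Condition (c) is automatic for rigid blocks. Give the wire a cell structure with one vertex and extend it over each tile. By (c), a cellular cocycle $x$ on $Q$ closes up on each tile $W$ to a class $x_W$ on its block. We write $\cK_W$ and $e_W$ for the data of that block. Adding $t$ times the class of a cut multiplies the weights of the graph edges entering that cut by $e^{-t}$.

\begin{lem}\label{fibered}
An admissible splicing has a fibered cone $C$ to which the cuts are adapted and which contains a class restricting on the tiles to the classes in (b). For every cocycle $x$,
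\[\langle x,e\rangle=\sum_W\langle x_W,e_W\rangle .\]
\end{lem}

\begin{proof}
In each block, Theorem \ref{transverse} and \cite{Fr1} give a flow to which both $\Sigma_*$ and a closed $1$-form in the class of (b) are positively transverse. So there is a smooth vector field $X$ with the same property. In a flow collar of each cut, change the forms by exact forms so that near the cut they agree with one form pulled back from it. Then add a large multiple of a form dual to the cut and supported in the collar, to restore positivity on $X$.

The forms and the vector fields now glue. We get a nonsingular closed form on $Q$, so its class lies in a fibered cone $C$. The plane bundle $TQ/X$ restricts to the tangent bundle of each cut, so the cuts are adapted. Choose one generic vector field on the wire and extend it to a generic section of this bundle over each tile. The zero set is dual to the Euler class of $Q$, and on each tile it closes up to a cycle dual to the Euler class of the block. This gives the formula.
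\end{proof}

Join the graphs of the tiles by identifying equal states across the cuts. A \emph{system} is a strongly connected subgraph $\cG$ which contains every edge leaving each of its vertices, and whose states on each junction are standard for the block before the junction. Systems exist. Indeed, start from a standard state and follow all edges. By (a), every state met at a junction is standard, so it is also a state of the next block. A minimal nonempty subgraph closed under following edges is then a system.

\begin{thm}[Splicing Theorem]\label{splice}
Let $\cG$ be a system of an admissible splicing $Q$, with spectral radius $\rho$. Then $\cK=\{\rho\leq1\}$ for the cone of Lemma \ref{fibered}. For $x\in\partial\cK$, the ends of the vertices of $\cG$ are $x$-positive, and their $d_x$-distances in the tree of $Q$ give a solution.
\end{thm}

In particular the cone does not depend on the choices. If $Q$ covers a block and the classes in (b) are pulled back, it is the lifted cone.

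\begin{proof}
Call a class $x$ \emph{good} if, for each tile, $x_W+t[\Sigma_*]\in\cK_W$ for large $t$. This is an open condition. Take a large multiple of the class in Lemma \ref{fibered} and subtract a suitable multiple of $[\Sigma_Q]$. This gives a good point of $\partial\cK$.

We will show that $\rho=1$ at the good points of $\partial\cK$. By analyticity it follows that $\rho=1$ on all of $\partial\cK$. Since $\cG$ crosses a cut, $\rho<1$ on $\partial\cK+[\Sigma_Q]$, and then the convexity of $\log\rho$ gives $\cK=\{\rho\leq1\}$. So fix a good $x\in\partial\cK$.

\emph{Step 1: $\rho(x)\geq1$.} Each end of a vertex of $\cG$ is a closed orbit of the block of some tile, so it is $x$-positive. The two ends have a positive distance in the tree of $Q$. By the triangle inequality these distances satisfy the reverse of \eqref{super}. So $\rho(x)\geq1$.

\emph{Step 2: a transfer operator.} Let $\cB$ now be the tree dual to the cuts of $Q$. Let $Y_v$ and $Y_\ep$ be the sets of $x$-positive poles of $G_v$ and $G_\ep$. Consider the cone of all families $d=(d_\ep)$ of pseudo-metrics on the sets $Y_\ep$ such that
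\[d_{\gamma\ep}(\gamma a,\gamma b)=e^{-x(\gamma)}d_\ep(a,b)\qquad(\gamma\in\pi_1(Q)).\]
For $a,b\in Y_v$, take the segment joining them in the tree of the block of $v$. Let $d_v(a,b)$ be the sum, over its gaps of depth one, of the $d_\ep$-distance between the ends of the gap.

These gaps lie in finitely many $G_v$-orbits. Since $x$ is good, the tree of the block has a metric which $G_v$ scales by $e^{-x}$, and the lengths of the gaps in this metric have a finite sum. So $d_v(a,b)$ is a finite linear combination of values of $d$, with nonnegative coefficients independent of $d$. The term belonging to $\ep$ is the distance between the nearest point projections of $a$ and $b$ to $T_\ep$, so $d_v$ is a pseudo-metric. It restricts to $d_\ep$ on each outgoing $Y_\ep$. Its restrictions to the incoming edges form a new family $\cT d$. The operator $\cT$ is linear, monotone, and continuous for pointwise convergence.

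For each cut choose a pole $b\in Y_\ep$ and generators $\gamma$ of $G_\ep$, and let $|d|$ be the sum of all the numbers $d_\ep(b,\gamma b)$. Every value of $d$ is bounded by a fixed multiple of $|d|$. Indeed, this holds for $d_\ep(b,\gamma b)$ for all $\gamma\in G_\ep$, and if $\gamma$ represents $a$, then $d_\ep(a,b)\leq d_\ep(b,\gamma b)+e^{-x(\gamma)}d_\ep(a,b)$. So $\{|d|\leq1\}$ is compact, and its pointwise supremum $\bar d$ belongs to the cone.

We have $d\leq|d|\,\bar d$ for all $d$, so $|\cT^n\bar d|$ is submultiplicative. Its growth rate $\mu$ therefore satisfies $|\cT^n\bar d|\geq\mu^n$. If $\mu>0$, the norm of $\sum_n\nu^{-n}\cT^n\bar d$ tends to infinity as $\nu$ decreases to $\mu$. A limit point of the normalized sums is a nonzero $d$ with $\cT d=\mu d$.

\emph{Step 3: $\rho(x)\leq1$.} Suppose that $\rho(x)>1$, and let $h$ be the Perron--Frobenius vector. By (G1) and (G2), the part of $\cG$ inside a tile has spectral radius less than one. Follow the edges from a state $\sigma$ until the next cut. We find that $\rho(x)h(\sigma)$ is at most the weighted sum of $h$ over the gaps of depth one of $\sigma$. The family given by the tree of $Q$ is positive on the states, so its images under $\cT^n$ grow at least like $\rho(x)^n$. Hence $\mu>1$.

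Take $d\neq0$ with $\cT d=\mu d$, and multiply $d_\ep$ by $\mu^{-\mathrm{ht}(\ep)}$, where $\mathrm{ht}$ is the height in $\cB$. Now $d_v$ restricts to $d_\ep$ on all the incident edges, incoming as well as outgoing. Glue the spaces $Y_v$ along the $Y_\ep$ and complete. Since $\cB$ is a tree, the distances in each $Y_v$ are unchanged. The group $\pi_1(Q)$ acts on the result with scaling factors $e^{-x'}$, where $x'=x+(\log\mu)[\Sigma_Q]$ is in the interior of $\cK$. Each pole in $Y_v$ is the unique fixed point of its representatives, and two of them are at positive distance. This contradicts Lemma \ref{fixed}.

\emph{Step 4: the solution.} Let $a$ be an end of a vertex of $\cG$. Follow at each step the part which has the end $a$. We reach a directed cycle whose label $\gamma$ fixes $a$. Since $\cK$ contains no line, the cycles of $\cG$ span $H_1(Q;\R)$, and $\cG$ is not a single cycle. So $\rho\leq1$ forces $\gamma$ to be positive on all of $\cK$. It is commensurable with $a$, and both are positive at good points, so $\gamma$ represents $a$. Thus Step 1 applies to every $x\in\partial\cK$. Since $\rho(x)=1$ and $\cG$ is strongly connected, the inequalities found there are equalities.
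\end{proof}

\begin{col}\label{upper}
Suppose that the tiles of an admissible splicing carry classes in $\cK_W$ which agree on the cuts. Then $\cK$ contains a class with the same restrictions to the cuts. Its cost exceeds the sum of the given costs by at most a constant for each cut which is not a regular cut between equal classes. The constant depends only on the set of classes used.
\end{col}

\begin{proof}
Subtracting multiples of $[\Sigma_*]$, assume that the classes are in $\partial\cK_W$. Then (G2) gives a solution on each tile. These solutions agree across regular cuts between equal classes. At every other cut, add a large multiple of its class to obtain a supersolution.
\end{proof}

\subsection{Averaging Theorem}
A \emph{run} of length $n$ of a rigid block consists of $n$ tiles glued in a row, as in the infinite cyclic cover dual to $\Sigma_*$. The successive lifts of $\Sigma_*$ are its \emph{levels}. By rigidity, a class on a run has the same restriction to every level.

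Consider splicings $Q_n$ which differ only in the lengths $n_i=\theta_in+o(n)$ of finitely many disjoint runs, where $\theta_i>0$. Assume that the pattern is admissible whenever all the lengths are at least $n_0$. Let $N_i$ be the block of the $i$-th run, with functions $g_i$ and $x_i(\cdot)$. We may prescribe the restrictions to some cuts outside the runs. Let $x_n$ be the class of least cost in $\cK(Q_n)$ with these restrictions.

Let $V$ be an affine subspace which contains the tuple $s=(s_i)$ of restrictions to the runs of every class with the prescribed values. Let $s^*$ be the minimizer of $\Phi(s)=\sum_i\theta_ig_i(s_i)$ on $V$. We assume:
\begin{enumerate}
\item[$(*)$] the tiles outside the runs carry classes in $\cK_W$ which agree on the cuts with each other, with $s^*$, and with the prescribed values.
\end{enumerate}

\begin{thm}[Averaging Theorem]\label{average}
The following hold as $n\to\infty$.
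\begin{enumerate}
\item The restrictions of $x_n$ to the runs tend to $s^*$, and $\langle x_n,e\rangle/n\to\Phi(s^*)$.
\item Let $z_n$ be a cycle which consists of a fixed chain outside the runs and of the lifts, to all tiles of the $i$-th run, of a fixed cycle representing $e_{N_i}$. Then $x_n(z_n)/n_i\to g_i(s_i^*)$.
\item Let $z_1,\dots,z_m\in H_1(N_i;\Z)$ have zero intersection with $\Sigma_*$. There are integral cycles $\tilde z_j$ in a run $\Omega$ of fixed length, depending only on the graph of $N_i$ and the $z_j$, which project to $\kappa z_j$ for an integer $\kappa>0$. There are copies of $\Omega$ in the $i$-th run, at distance tending to infinity from its ends, on which $x_n(\tilde z_j)\to\kappa\langle x_i(s_i^*),z_j\rangle$ for all $j$.
\end{enumerate}
\end{thm}

\begin{proof}
By $(*)$ and Corollary \ref{upper},
\begin{equation}\label{upperbound}
\|x_n\|=\langle x_n,e\rangle\leq\sum_in_ig_i(s_i^*)+O(1).
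\end{equation}
We have $x_n\in\partial\cK$, since subtracting the class of a cut lowers the cost. Fix a system $\cG$ of $Q_n$, and let $h$ be the solution given by Theorem \ref{splice}.

\emph{Step 1: the graph along a run.} Close up one tile of $N_i$, and let $\cG_i$ be the subgraph reachable from a type I gap. By Proposition \ref{finite}(4) it is a system, it contains all type I gaps, and every vertex leads to it. The same proposition shows that its preimage in each cyclic cover is strongly connected. So the intersection numbers of its cycles with $\Sigma_*$ have greatest common divisor one.

The cycles of $\cG$ span $H_1(Q_n;\R)$, so $\cG$ crosses every cut. Therefore, beyond a bounded distance from the entrance of the run, the states of $\cG$ are standard and $\cG$ contains the whole lift of $\cG_i$. The set of states of $\cG$ on one level determines the set on the next. So after a bounded distance these sets repeat with a bounded period.

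\emph{Step 2: most levels are tame.} Put $y(\xi)=-\log p(\xi)\geq0$. Away from the ends of the run, the lift of $\cG_i$ is covered by boundedly many directed paths which use each edge boundedly often. Close each of them by a simple directed path in $\cG$. The sum of $y$ over the resulting cycle is the value of $x_n$ on it, which is $O(n)$ by Lemma \ref{area} and \eqref{upperbound}. So the sum of $y$ over this part of the lift is $O(n)$. By the same lemma, for any fixed loop in a run, the sum of $|x_n|$ over its translates is $O(n)$.

We compare the values of $h$ on the states of one cut. Two states of $\cG_i$ are joined by a fixed undirected path in the lift of $\cG_i$. So the logarithm of their ratio is a signed sum of nearby values of $y$ and of the value of $x_n$ on a nearby loop. Any other state is of type II. It leads to the lift of $\cG_i$ along a fixed directed path, and this bounds its value from below in the same terms. Its value is bounded from above in the same terms by Proposition \ref{finite}(5) and the triangle inequality for $d_{x_n}$.

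Define the \emph{oscillation} of a level to be the largest logarithm of a ratio of two values of $h$ on one of its cuts. We have shown that the sum of the oscillations, away from the ends of the run, is $O(n)$.

\emph{Step 3: cutting and closing.} Fix a small $\eta>0$. In each run choose two levels with oscillation $O(1/\eta)$ and with the same set of states, one near each end, at distance between $\eta n_i/2$ and $\eta n_i$ from it. Change $x_n$ by a coboundary so that the largest value of $h$ on each cut of these levels is $1$.

Cut along the chosen levels. The middle of the $i$-th run closes up to a cyclic cover of $N_i$ of degree $m_i\geq(1-2\eta)n_i$. The rest closes up to an admissible splicing $Q'$ with shorter runs. After adding $O(1/\eta)$ times the class of each new cut, $h$ gives a supersolution on a system of each of these manifolds. By Theorem \ref{splice} we get classes $x_i'$ and $x'$ in their sets $\cK$, and by Lemma \ref{fibered},
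\[\langle x',e\rangle+\sum_i\langle x_i',e\rangle=\langle x_n,e\rangle+O(1/\eta).\]

Let $s$ be the tuple of restrictions of $x_n$. Averaging $x_i'$ over the deck group gives $\langle x_i',e\rangle\geq m_ig_i(s_i)$. Also $\langle x',e\rangle\geq0$. So \eqref{upperbound} gives $(1-2\eta)\Phi(s)\leq\Phi(s^*)+o(1)$. As $\eta$ is arbitrary and $s\in V$, this proves (1). It also follows that
\begin{equation}\label{small}
\|x'\|=O(\eta n)+o(n),\qquad\langle x_i',e\rangle=m_ig_i(s_i^*)+O(\eta n)+o(n).
\end{equation}
In (2), the number $x_n(z_n)$ differs by $O(1/\eta)$ from $\langle x_i',e\rangle+x'(z')$, where $z'$ is a cycle in $Q'$ with bounded coefficients. So (2) follows from \eqref{small} and Lemma \ref{area}.

\emph{Step 4: local convergence.} Let $p^*$ be the transition probabilities on $\cG_i$ at $x^*=x_i(s_i^*)$. Scale the stationary edge frequencies $f^*$ so that their class is $e+z$ with $z\in H_1(\Sigma_*;\R)$. Lift both to the closed up middle, and let $p$ be given there by $x_i'$ and the supersolution. Since $f^*$ is a cycle,
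\[\sum_\xi f^*(\xi)\log\frac{p^*(\xi)}{p(\xi)}=\langle x_i',e\rangle-m_ig_i(s_i^*)+m_i\langle s_i-s_i^*,z\rangle=O(\eta n)+o(n).\]
Group the terms by their initial vertex. Each group is a positive multiple of the relative entropy of $p^*$ with respect to a vector of total mass at most one. So it is nonnegative, and it is small only if $p$ is close to $p^*$ at that vertex. Letting $\eta\to0$ slowly, we find runs of any fixed length, far from the ends, on which $p\to p^*$.

The cycles of $\cG_i$ span $H_1(N_i;\Q)$, so a multiple $\kappa z_j$ of each $z_j$ is represented by a closed undirected walk in $\cG_i$. It lifts to a closed walk $\tilde z_j$ in a run. The value $x_n(\tilde z_j)$ is the signed sum of $-\log p$ along this walk, and (3) follows.
\end{proof}

\section{Three Constructions}\label{constructions}

\subsection{A Cover with One Homological Relation}

\begin{lem}[Tie Lemma]\label{tie}
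Let $N$ be a rigid block with one cut $\Sigma$, and let $0\neq\delta\in H^1(\Sigma)$. There are a connected finite cover $\Sigma'\to\Sigma$, a class $c\in H_1(\Sigma';\Z)$ with $\delta(c)\neq0$, and a block $J$ covering $N$ with four cuts $\Sigma_1,\dots,\Sigma_4$ which are lifts of $\Sigma'$, such that the image of $H^1(J)$ in $\bigoplus_i H^1(\Sigma_i)$ is the hyperplane
\begin{equation}\label{relation}
s_1(c)+s_2(c)=s_3(c)+s_4(c).
\end{equation}
\end{lem}

\begin{proof}
By rigidity there is $y\in H^1(N;\Z)$ such that $y\cup\delta$ is nonzero on $\Sigma$. The line $y+\R[\Sigma]$ does not lie in a single open cone of the norm ball, so it contains a rational class which is not fibered. A norm minimizing surface for a multiple of this class has quasi-Fuchsian components, after null-homologous ones are discarded. One of them, $R$, satisfies $\delta([R\cap\Sigma])\neq0$. Make $R\cap\Sigma$ a union of essential curves.

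For lifts $\tilde\Sigma$ and $\tilde R$ with stabilizers $H$ and $K$, let $L=H\cap K$. The quotient $(\tilde R\cap\tilde\Sigma)/L$ is a compact $1$-cycle, and $R\cap\Sigma$ is the sum of these cycles over the orbits of pairs of lifts. Choose a pair whose cycle is not killed by $\delta$. Every loop in $\tilde R/L$ is homotopic into the two-sided surface $\tilde\Sigma/L$, so it has zero intersection with this cycle. Hence the cycle is homologous to a combination of boundary curves of a compact core $Z$ of $\tilde R/L$. One of these boundary curves, $c$, has $\delta(c)\neq0$. In particular $Z$ has at least two boundary components, and $L$ has infinite index in $K$.

By Theorem \ref{agol} and \cite{Sc}, there are finite index subgroups $H'<H$ and $K'<K$ containing $L$ such that Theorem \ref{gitik} applies, $K'$ retracts onto $L$, and $Z$ embeds in $R'=\tilde R/K'$. Since $H_1(Z)$ injects into $H_1(R')$, the complement $E$ of $Z$ in $R'$ is connected. Taking the index large, we may assume that $E$ has positive genus. Put $\Sigma'=\tilde\Sigma/H'$.

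Take the double cover of $R'$ dual to $c$. Then take the double cover dual to the union of two curves, one nonseparating curve in each lift of $E$. The resulting surface $R''$ contains four lifts $Z_1,\dots,Z_4$ of $Z$, and their complement has two components. The boundaries of these two components generate the kernel of $\bigoplus_i H_1(Z_i)\to H_1(R'')$. With a suitable numbering, they are $\pm(c_1+c_2-c_3-c_4)$.

The cover $R''\to R'$ is trivial over $Z$, so it defines a subgroup $X$ of index four in $H'*_LK'$. This subgroup is the amalgam of $\pi_1(R'')$ with four copies of $H'$ along the groups $\pi_1(Z_i)$. By the Mayer--Vietoris sequence, the image of $H^1(X)$ in the cohomology of the four copies is the hyperplane \eqref{relation}. Since $X$ is quasiconvex, some finite cover $J$ of $N$ retracts onto it, and $H^1(J)$ has the same image.

The hyperplane projects onto each pair of factors. So the four lifts of $\Sigma'$ are embedded, as in Lemma \ref{covers}, and they are distinct. Their complement is connected, since the projection of the hyperplane to any set of factors is too large to be isotropic.
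\end{proof}

If we keep only the cuts $\Sigma_1,\Sigma_2$, or only $\Sigma_3,\Sigma_4$, we get rigid blocks. We call them $J'$ and $J''$.

\subsection{Competing Blocks}

\begin{prop}\label{compete}
There are rigid blocks $A$ and $B$, each with one cut and on the same wire, such that $s_A\neq s_B$ and both classes lie in $\cD_A\cap\cD_B$.
\end{prop}

\begin{proof}
\emph{Step 1: different preferred classes.} Apply Lemma \ref{covers}(2) to $(M,C_0,\Sigma_0)$ and $y=-x_{C_0}$. We get a cover with a fibered cone $C'$. Let $\Sigma$ be a component of the preimage of $\Sigma_0$. The class $x_{C'}-x_{C_0}+t[\Sigma_0]$ lies in $C'$, where we omit pullbacks, so it does not vanish on $\Sigma$. Hence $x_{C'}$ and $x_{C_0}$ differ on $\Sigma$. By Lemma \ref{covers}(1) we get rigid blocks $A,B$ on the wire $\Sigma$ with $s_A\neq s_B$.

\emph{Step 2: intersecting domains.} Apply the Tie Lemma to $A$ with $\delta=s_A-s_B$. For large $\kappa$, the tuple
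\[(u_1,u_2,u_3,u_4)=(s_B,\ 2\kappa s_A-s_B,\ \kappa s_A,\ \kappa s_A)\]
has its first entry in $\cD_B$ and the others in $\cD_A$. Its pullback satisfies \eqref{relation}, so it is the restriction of a class $y\in H^1(J)$. Apply Lemma \ref{covers}(2) to $J$ and $y$, and let $\hat J$ be the resulting cover, with cone $\hat C$.

Let $\Sigma^\circ$ be a component of the preimage of $\Sigma_i$ in $\hat J$. Take two rigid blocks with the single cut $\Sigma^\circ$. The first covers $(\hat J,\hat C)$. The second covers $B$ if $i=1$, and covers $A$ otherwise. The domain $\cD$ of the second is open and contains the pullback of $u_i$, which is a limit of restrictions of classes in $\hat C$. After scaling up, we see that the two domains intersect.

Suppose that the two preferred classes agreed for every $\Sigma^\circ$. Then the transfer of $x_{\hat C}$ to $J$, divided by the degree, would restrict to $(s_B,s_A,s_A,s_A)$. This violates \eqref{relation}. So we obtain new rigid blocks, again called $A$ and $B$, with $s_A\neq s_B$ and $\cD_A\cap\cD_B\neq\emptyset$.

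\emph{Step 3: mixing.} For $0<\theta<1$, let $s(\theta)$ minimize $(1-\theta)g_A+\theta g_B$. The map $\theta\mapsto s(\theta)$ is injective, since otherwise both gradients would vanish at one point. Splice a run of $A$ of length $(1-\theta)n+O(1)$ and a run of $B$ of length $\theta n+O(1)$ into a cycle. With any one of its cuts, the result is a rigid block. By Corollary \ref{upper} its domain contains $\cD_A\cap\cD_B$, and by Theorem \ref{average}(1) its preferred class tends to $s(\theta)$. Two different values of $\theta$, with $n$ large, give the required blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interval}]
For the splicings in Step 3, the ratio in question tends to
\[\frac{(1-\theta)g_A(s(\theta))+\theta g_B(s(\theta))}{(1-\theta)\mathrm{vol}(A)+\theta\,\mathrm{vol}(B)}.\]
The numerator is a minimum of affine functions of $\theta$. If it were affine, $s(\theta)$ would be constant. So this ratio is a nonconstant continuous function of $\theta$.
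\end{proof}

From now on, let $A$ and $B$ be as in Proposition \ref{compete}. Apply the Tie Lemma to $A$ with $\delta=s_A-s_B$, obtaining a wire, a class $c$, and blocks $J,J',J''$. Replace $A$ and $B$ by rigid covers on this wire, which we call $\Sigma$ again. Proposition \ref{compete} still holds, $s_A(c)\neq s_B(c)$, and the minimal point of $J$ restricts to $s_A$ on all four cuts.

The minimizer $s(\theta)$ of $(1-\theta)g_A+\theta g_B$ is now analytic on $[0,1]$ by the implicit function theorem, and it runs from $s_A$ to $s_B$. So $s(\theta)(c)$ is not constant on any interval.

\subsection{The Grid Block}
Let $g''$ be the cost function of $J''$. For $a$ near $2s_A(c)$, let $u(a)=(s_3,s_4)$ minimize $g''$ subject to $s_3(c)+s_4(c)=a$, and let $\psi(a)$ be the minimum. The function $\psi$ is strictly convex, and $u(2s_A(c))=(s_A,s_A)$.

The image of $\cK(J)$ is open in the hyperplane \eqref{relation}. So $s_A$ has a neighborhood $U\subset\cD_A\cap\cD_B$ such that, for $s,t\in U$,
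\begin{equation}\label{feasible}
\big(s,\ t,\ u(s(c)+t(c))\big)\ \text{ is the restriction of a class in }\cK(J).
\end{equation}
Choose $\theta_0>0$ with $s(\theta)\in U$ for $0<\theta<\theta_0$. For $\theta\in\Theta=(0,\theta_0)^{2k}$, write $\mathbf s(\theta)=(s(\theta_1),\dots,s(\theta_{2k}))$.

\begin{prop}\label{grid}
For every $k$ there is a rigid block $P$ covering $J$, with $2k$ cuts which are lifts of $\Sigma_1$ or $\Sigma_2$, such that $\cD_P\supset U^{2k}$ and the following holds. There are classes $z_{ij}\in H_1(P;\Z)$, $1\leq i,j\leq k$, disjoint from the cuts, for which the image of the analytic map
\[\Psi:\Theta\to\R^{k^2},\qquad\Psi(\theta)=\big(\langle x_P(\mathbf s(\theta)),z_{ij}\rangle\big)_{ij}\]
lies in no affine hyperplane.
\end{prop}

\begin{proof}
Place a tile of $J$ at each site $(i,j)\in(\Z/k)^2$. Glue the cuts $\Sigma_1$ cyclically along each row, and the cuts $\Sigma_2$ cyclically along each column. At each site, join the outgoing $\Sigma_3,\Sigma_4$ to the incoming $\Sigma_3,\Sigma_4$ by a chain. This chain consists of $n_0$ tiles of $J$, a run of $J''$ of length $\ell$, and $n_0$ more tiles of $J$. In the tiles of $J$ inside the chain, each of $\Sigma_1,\Sigma_2$ is glued to itself. Here $n_0$ belongs to the collection $\{J,J''\}$. The result $P_\ell$ is a connected cover of $J$.

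This splicing is admissible. Condition (a) holds by construction, and (b) holds by pulling back a class from $J$. For (c), the rigidity of $J''$ shows that a class has the same restrictions to $\Sigma_3,\Sigma_4$ all along a chain. So on the tile at a site, it extends across these two cuts. By the rigidity of $J'$, it then extends over $J$.

Make $P_\ell$ a block by keeping one cut in each row and one in each column. Any classes $s_i$ on the rows and $t_j$ on the columns are realized, by using at the site $(i,j)$ and along its chain a class of $J'$ which restricts to $(s_i,t_j)$. So the block is rigid. By \eqref{feasible} and Corollary \ref{upper}, its domain contains $U^{2k}$.

Let $z_{ij}$ consist of the lifts of a cycle representing $e_J$ to the tiles of the run at $(i,j)$, closed up by a fixed chain through the remaining tiles at that site. Prescribe $s_i,t_j\in U$ on the $2k$ cuts, and apply the Averaging Theorem as $\ell\to\infty$. The subspace $V$ is given by \eqref{relation} at each site. The minimizer is $u(s_i(c)+t_j(c))$ on the run at $(i,j)$, and $(*)$ is \eqref{feasible}. By Theorem \ref{average}(2),
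\[\frac1\ell\langle x_{P_\ell}(s,t),z_{ij}\rangle\longrightarrow\psi\big(s_i(c)+t_j(c)\big).\]

As $\theta$ varies in $\Theta$, the numbers $a_i=s_i(c)$ and $b_j=t_j(c)$ range independently over an interval. The functions $\psi(a_i+b_j)$ are affinely independent. Indeed, a mixed second difference in $a_i$ and $b_j$ kills the constants and all the other functions, and it is positive on $\psi(a_i+b_j)$ by strict convexity. So there are $k^2+1$ points of $\Theta$ at which the limit vectors are affinely independent. For large $\ell$ the same is true of $\Psi$, and we take $P=P_\ell$.
\end{proof}

\section{From Unit Equations to Large Rank}\label{final}

Let $D_0$ be the bound of Proposition \ref{finite}(1) for the block $J$. Choose $k$ with
\[k^2>D:=2k\big(b_1(\Sigma)+2D_0\big),\]
and let $P$ be given by Proposition \ref{grid}. Each cut of $P$ carries at most $D_0$ standard states. We now use the collection of blocks $\{A,B,J',P\}$. Let $\Omega$ be the run of $P$, and $\tilde z_{ij}$ the cycles in it, given by Theorem \ref{average}(3) for the classes $z_{ij}$.

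\subsection{An Algebraic Relation}

\begin{lem}\label{hypersurface}
There is a nonzero real polynomial $f$ in $k^2$ variables with the following property. Let $Q$ be an admissible splicing with minimal point $x_C$. For every copy of $\Omega$ which lies in a run of $P$, at least $n_0$ tiles after its entrance, $f$ vanishes at the point $(e^{x_C(\tilde z_{ij})})_{ij}$.
\end{lem}

\begin{proof}
Take a system $\cG$ of $Q$, a cocycle representing $x_C$, and a solution $h$. The part of $\cG$ in $\Omega$ is one of finitely many graphs, and its states are standard. It suffices to find a polynomial for each of these graphs.

Let the \emph{boundary data} be the restriction of the cocycle to a level of $\Omega$, together with the values of $h$ on the first and last levels. These are at most $D$ real numbers. Consider all cocycles on $\Omega$ which have the given restriction and admit a supersolution with the given boundary values. Substituting any of them for the original cocycle gives a class in $\cK(Q)$, by Theorem \ref{splice}. By Lemma \ref{fibered}, its cost is the cost on the tiles of $\Omega$ plus a fixed number. Since $x_C$ is the unique minimizer on $\cK(Q)$, the original cocycle minimizes the cost on $\Omega$, and every other minimizer has the same values on the cycles $\tilde z_{ij}$.

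Use the exponentials of the values of a cocycle as coordinates. The cocycle conditions, the edge weights and the exponential of the cost are monomials, so this minimization problem is semialgebraic. Consider the boundary data for which a minimizer exists and all minimizers agree on the $\tilde z_{ij}$. On this set, the point $(e^{x(\tilde z_{ij})})_{ij}$ is a semialgebraic function of the boundary data, and this function does not depend on $Q$. Its image has dimension at most $D<k^2$, so it lies in an algebraic hypersurface.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\kappa$ be the number given by Corollary \ref{ess} for $f$ and $r$, and fix $m>\kappa k^2$. Say that a finite subset of $\R^{k^2}$ is in \emph{general position} if any $k^2+1$ of its points are affinely independent. The map $\Psi$ is analytic on a connected open set, and its image lies in no hyperplane. So the preimage of each hyperplane is nowhere dense, and we can choose $\theta^1,\dots,\theta^m\in\Theta$ inductively so that the points $\Psi(\theta^\nu)$ are in general position.

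Fix a small $\eta>0$. For each $\nu$, take a run of $P$ of length $\eta n+O(1)$. For $1\leq w\leq2k$, join its $w$-th outgoing cut to its $w$-th incoming cut by a run of $A$ of length $(1-\theta^\nu_w)n+O(1)$, followed by a run of $B$ of length $\theta^\nu_wn+O(1)$. Call this the $w$-th loop of the $\nu$-th manifold. We connect the $m$ manifolds by runs of $J'$ of length $n_0$. For $\nu<m$, one such run is inserted with its cuts $\Sigma_1$ in the first loop of the $\nu$-th manifold and its cuts $\Sigma_2$ in the second loop of the $(\nu+1)$-st, in both cases between the runs of $A$ and $B$.

We obtain a connected cover $Q_n$ of $M$. It is admissible, because all the blocks are rigid, all the runs are long, and $s_A$ can be used on every cut. Apply the Averaging Theorem to the runs of $A$, $B$ and $P$, with no prescribed values. A class has one restriction $s^\nu_w$ to all the cuts along each loop, and these restrictions parametrize $V$. The function to be minimized is
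\[\Phi=\sum_{\nu=1}^m\Big(\eta\,g_P(s^\nu)+\sum_{w=1}^{2k}\big[(1-\theta^\nu_w)g_A(s^\nu_w)+\theta^\nu_wg_B(s^\nu_w)\big]\Big).\]
As $\eta\to0$, its minimizer $(s^{\nu*})_\nu$ tends to $(\mathbf s(\theta^\nu))_\nu$. So for small $\eta$ all entries of the minimizer lie in $U$, and $(*)$ holds by \eqref{feasible}. Also, for small $\eta$, the $m$ points
\[\big(\langle x_P(s^{\nu*}),z_{ij}\rangle\big)_{ij}\in\R^{k^2}\]
are still in general position. Fix such an $\eta$.

Let $C$ be the fibered cone of $Q_n$. By Theorem \ref{average}(3), for large $n$ there is a copy of $\Omega$ deep inside each of the $m$ runs of $P$, such that the $m$ points $(x_C(\tilde z_{ij}))_{ij}$ are in general position. Their coordinates lie in the group $\Lambda=x_C(H_1(Q_n;\Z))$, and their exponentials are zeros of $f$ by Lemma \ref{hypersurface}.

If $\Lambda$ had rank at most $r$, then by Corollary \ref{ess} these points would be covered by $\kappa$ affine hyperplanes. Each hyperplane contains at most $k^2$ of them, so $m\leq\kappa k^2$, contrary to our choice. Hence $\dim_\Q A_C>r$. \qed

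\section{Further Questions}

1. Does Theorem \ref{main} hold for cusped manifolds? One would need rigid blocks whose extending classes vanish on the cusps, and a version of Section 3.2 in which the tree has points of infinite valence.

2. Question 5 of \cite{Su} also asks whether every commensurability class contains a fibered cone with $A_C=\Q$. Our method gives only lower bounds for the dimension, and it does not decide this. More generally, which dimensions occur in a given class?

3. The proof gives no explicit bound for the degree of a cover with an irrational minimal point. How fast does the largest value of $\dim_\Q A_C$ grow with the degree? Can it be linear?

4. Is the closure of the set in Theorem \ref{interval} connected? Does its infimum depend on the commensurability class?

\end{document}
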